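\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmm}{Theorem}
\renewcommand{\thethmm}{\Alph{thmm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\alph*),font=\textnormal,itemsep=1pt,topsep=3pt,leftmargin=1cm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\Par}{\mathbf{Par}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\fF}{\mathfrak{F}}
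\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eu}{\mathtt{eu}}
\newcommand{\tw}{{}^{\theta}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Quiver Schur algebras via the triangle inequality]{Quiver Schur algebras and cohomological Hall algebras via the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Przezdziecki showed that the quiver Schur algebra is the algebra generated by multiplication, comultiplication and cup product operators on the tensor algebra of the cohomological Hall algebra. We give a short proof of this theorem. The basis theorem, the generation theorem and the faithfulness of the polynomial representation are obtained together, from the triangle inequality for a distance on ordered set partitions and a count of dimensions. No product is computed on the Steinberg variety. The argument also covers mixed quiver Schur algebras and cohomological Hall modules.
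\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the proof of a theorem of Przezdziecki \cite{Prz}, which relates two algebras attached to a finite quiver $Q$.

The first is the quiver Schur algebra $\cZ_\bc$ of a dimension vector $\bc$. It is the convolution algebra of the variety of representations of $Q$ equipped with two stable partial flags. Algebras of this kind originate with Stroppel and Webster \cite{SW}, and we use the version defined in \cite{Prz}. The second is the cohomological Hall algebra (CoHA) $\cH$ of Kontsevich and Soibelman \cite{KS}, which carries both a product and a coproduct. The theorem says that $\cZ=\bigoplus_\bc\cZ_\bc$ is exactly the algebra of operators built from these two operations and cup products.

\subsection{Main results}

Loops and multiple arrows are allowed throughout. The substance of the theorem lies in the following description of $\cZ_\bc$ and its polynomial representation $\cQ_\bc$, which combines \cite[Theorem 3.25, Corollary 3.27, Proposition 4.4]{Prz}.

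\begin{thmm}[Theorem \ref{thm:basis}, Corollary \ref{cor:gens}]\label{thmA}
The following statements hold for every $Q$ and $\bc$.
\begin{enumerate}
\item Any choice of marked reduced paths, one for each relative position of two flags, gives a basis of $\cZ_\bc$. All the Bott--Samelson bases of \cite{Prz} are of this form.
\item The algebra $\cZ_\bc$ is generated by polynomials and elementary merges and splits.
\item The $\cZ_\bc$-module $\cQ_\bc$ is faithful.
\end{enumerate}
\end{thmm}

The main theorem \cite[Theorem B, Theorem 6.6]{Prz} follows by comparing definitions. We write $\cH_+$ for the augmentation ideal of $\cH$.

\begin{thmm}[Theorem \ref{thm:coha}]\label{thmB}
There is a natural isomorphism $\bigoplus_\bc\cQ_\bc\cong T(\cH_+)$, and the resulting homomorphism
\[ \cZ\longrightarrow\End(T(\cH_+)) \]
is injective. It takes merges, splits and polynomials to multiplication, comultiplication and cup product operators. Its image is generated by the cup products and the elementary multiplication and comultiplication operators.
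\end{thmm}

For a quiver with an involution and a duality structure, there is a mixed quiver Schur algebra $\tw\cZ=\bigoplus_\bc\tw\cZ_\bc$ and a cohomological Hall module $\tw\cM$, the latter due to Young \cite{You}. The same argument proves \cite[Theorem D]{Prz}.

\begin{thmm}[Theorems \ref{thm:mixed} and \ref{thm:cohm}]
Theorem \ref{thmA} holds for $\tw\cZ_\bc$. The algebra $\tw\cZ$ acts faithfully on $T(\cH_+)\otimes\tw\cM$, with elementary merges acting by multiplication or action, and elementary splits by comultiplication or coaction.
\end{thmm}

\subsection{The method}

By the shuffle formula, merges, splits and polynomials act on $\cQ_\bc$ through explicit matrices indexed by ordered set partitions. An entry of a product of such matrices is a sum over paths. When the product is taken along a geodesic, the triangle inequality shows that the entry joining its endpoints is a single nonzero term, and that all non-conjugate nonzero entries join closer points. Hence the proposed basis elements act by linearly independent operators. In each degree there are at least as many of them as the crude upper bound on $\dim\cZ_\bc$ given by the Bruhat decomposition. They are therefore a basis, and the action is faithful.

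\subsection{Relation to earlier work}

The proofs of the basis theorem in \cite{SW} and \cite{Prz}, and of its analogue for curves by Maksimau and Minets \cite{MM1}, take place on the singular Steinberg variety. One bounds the support of a convolution product and identifies its restriction to the largest stratum. (See \cite{MM2,SY} for recent uses and variants of these bases.) In \cite[\S\S3.4--3.6]{Prz} this requires length computations with minimal double coset representatives and three successive varieties of Bott--Samelson type. Faithfulness is a separate result there, obtained by the localization argument of Varagnolo and Vasserot \cite{VV}. The proof below needs none of these steps, and no Bruhat order, transversality or equivariant formality. It uses no result of \cite{Prz}. Its geometric inputs are the textbook facts recalled in \S\ref{sec:prelim}.

Several ingredients are borrowed. Proposition \ref{pro:matrices} is the shuffle formula of \cite{KS,You}. Writing convolution operators as matrices over fixed points goes back to Kostant and Kumar \cite{KK}; see \cite{VV,MM1}, and Lai and Minets \cite{LM} for Schur algebras. Leading terms and graded dimension counts are familiar tools for KLR algebras \cite{KL,Rou}, as is triangularity for $q$-Schur algebras \cite{BLM}. Products of weights attached to pairs of chambers are used by Webster \cite{Web}. Our distance is Kemeny's distance between rankings \cite{Kem}. Our reduced paths are a version of the reduced expressions for double cosets of Williamson \cite{Wil} and Elias and Ko \cite{EK}, which are applied to Demazure operators in \cite{EKLP}. The contribution of this paper is to combine these ideas, through Lemmas \ref{lem:monotone} and \ref{lem:leading}, into one argument which replaces both the geometric computation and the proof of faithfulness.

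\section{Preliminaries}\label{sec:prelim}

This section fixes notation and lists the standard facts on which the proof depends. The quiver $Q=(Q_0,Q_1)$ and the dimension vector $\bc$ are fixed until \S\ref{sec:coha}, and we often omit the subscript $\bc$.

\subsection{Partitionings}

Let $\bN$ be a finite set coloured by $Q_0$, with $\bc(i)$ elements of colour $i$. Let $\sW$ be its group of colour-preserving permutations.

\begin{defi}
A \emph{partitioning} is a surjection $\lambda\colon\bN\to\{1,\dots,n\}$, for some $n$. Its fibres are its \emph{blocks}. Its \emph{type} is the sequence $(\bd_1,\dots,\bd_n)$ of nonzero dimension vectors which count the colours in the blocks. We write $\mu\succcurlyeq\lambda$, and say that $\mu$ \emph{refines} $\lambda$, if $\lambda$ arises from $\mu$ by fusing runs of consecutive blocks. The refinement is \emph{elementary} if only two blocks are fused.
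\end{defi}

The group $\sW$ acts on the finite set $\Par$ of partitionings by $w\lambda=\lambda\circ w^{-1}$, and the orbits are classified by types. We write $\sim$ for conjugacy of tuples of partitionings under the diagonal action. The stabilizers of $\lambda$ and $(\lambda,\mu)$ are denoted by $\sW_\lambda$ and $\sW_{\lambda,\mu}$.

\subsection{Flags and the Steinberg variety}

Let $\bV$ be the $Q_0$-graded complex vector space with basis $(v_a)_{a\in\bN}$, and put
\[ \sG=\prod_{i\in Q_0}\mathsf{GL}(\bV(i)),\qquad \fR=\bigoplus_{(i\to j)\in Q_1}\Hom(\bV(i),\bV(j)). \]
The diagonal torus $\sT$ has $N_\sG(\sT)/\sT=\sW$. Let $x_a$ be the weight of $v_a$.

Let $\fF$ be the variety of graded flags in $\bV$, of all types. Its $\sT$-fixed points are the coordinate flags $F_\lambda$, where the $r$-th subspace of $F_\lambda$ is spanned by the $v_a$ with $\lambda(a)\le r$. Let $\sP_\lambda$ be the stabilizer of $F_\lambda$ and $\fp_\lambda$ its Lie algebra. Let $\fR_\lambda\subseteq\fR$ consist of the representations preserving each subspace of $F_\lambda$. We need two facts. The first is read off from matrix units, and the second is the Bruhat decomposition.
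\begin{enumerate}[label=(F\arabic*)]
\item Every weight of $\fR$ has the form $x_b-x_a$. The corresponding weight space lies in $\fR_\lambda$ if $\lambda(a)\ge\lambda(b)$, and meets $\fR_\lambda$ trivially otherwise. The same is true of $\fp_\lambda\subseteq\operatorname{Lie}\sG$.
\item Every $\sG$-orbit in $\fF\times\fF$ contains a pair $(F_\lambda,F_\mu)$.
\end{enumerate}

Let $\fQ\subseteq\fF\times\fR$ be the variety of pairs $(F,\rho)$ such that $\rho$ preserves $F$. It is proper over $\fR$, and it is the disjoint union of the smooth varieties $\fQ_\lambda\cong\sG\times^{\sP_\lambda}\fR_\lambda$, one for each type. The \emph{Steinberg variety} is $\fZ=\fQ\times_\fR\fQ$. The part of $\fZ$ lying over the orbit of $(F_\lambda,F_\mu)$ is the smooth variety
\begin{equation}\label{eq:stratum}
\fZ_{\lambda,\mu}\cong\sG\times^{\sP_\lambda\cap\sP_\mu}(\fR_\lambda\cap\fR_\mu).
\end{equation}

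\subsection{Cohomology}

All coefficients are complex, and $H^\sG_\bullet$ is equivariant Borel--Moore homology. Let $\cP=H^\bullet_\sT(pt)$, graded by $\deg x_a=2$, and let $\cK$ be its fraction field. Put $\Lambda_\lambda=\cP^{\sW_\lambda}$ and $\Lambda_{\lambda,\mu}=\cP^{\sW_{\lambda,\mu}}$. For a $\sT$-module $U$, let $\eu(U)\in\cP$ be the product of its weights, with multiplicities.

For a linear algebraic group $\mathsf K$ with maximal torus $\sT$, Borel's theorem identifies $H^\bullet_{\mathsf K}(pt)$ with the invariants of $N_{\mathsf K}(\sT)/\sT$ in $\cP$. (See \cite{Bri}; the disconnected case follows by taking invariants of the component group.) Hence
\begin{equation}\label{eq:borel}
H^\bullet_\sG(\fQ_\lambda)\cong\Lambda_\lambda,\qquad H^\bullet_\sG(\fZ_{\lambda,\mu})\cong\Lambda_{\lambda,\mu}.
\end{equation}
We also use the integration formula \cite{AB}: on a smooth projective $\sT$-variety $X$ with finitely many fixed points,
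\begin{equation}\label{eq:AB}
\int_X f=\sum_{y\in X^\sT}\frac{f|_y}{\eu(T_yX)}\qquad(f\in H^\bullet_\sT(X)).
\end{equation}

\subsection{Convolution}

Convolution \cite[\S2.7]{CG} makes $H^\sG_\bullet(\fZ)$ an algebra acting on $H^\sG_\bullet(\fQ)\cong H^\bullet_\sG(\fQ)$. Convolution over $\fQ_\nu$ lowers the total homological degree by $2\dim\fQ_\nu$. So we obtain a graded algebra by placing $H_j^\sG(\fQ_\lambda\times_\fR\fQ_\mu)$ in degree $2\dim\fQ_\lambda-j$.

Let $C\subseteq\fZ$ be a smooth closed $\sG$-subvariety, with projections $q_1,q_2\colon C\to\fQ$, and let $g\in H^\bullet_\sG(C)$. By the projection formula, $g\cap[C]$ acts by
\begin{equation}\label{eq:corr}
f\longmapsto (q_1)_*(g\cdot q_2^*f).
\end{equation}

\section{Quiver Schur algebras}\label{sec:schur}

In this section we define the elements which will form a basis and state the basis theorem. Its proof occupies \S\ref{sec:pol}.

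\subsection{Merges, splits and polynomials}

The \emph{quiver Schur algebra} is $\cZ_\bc=H_\bullet^\sG(\fZ)$, and its \emph{polynomial representation} is $\cQ_\bc=H^\bullet_\sG(\fQ)$. If $\mu\succcurlyeq\lambda$, forgetting subspaces gives a proper map $p\colon\fQ_\mu\to\fQ_\lambda$. Its graph, written in the two possible orders, is $\fZ_{\lambda,\mu}$ or $\fZ_{\mu,\lambda}$.

\begin{defi}
For $\mu\succcurlyeq\lambda$, the class $z_{\lambda,\mu}=[\fZ_{\lambda,\mu}]$ is a \emph{merge} and the class $z_{\mu,\lambda}=[\fZ_{\mu,\lambda}]$ is a \emph{split}. They are \emph{elementary} if the refinement is. We regard $f\in\Lambda_\lambda$ as the element $f\cap[\fZ_{\lambda,\lambda}]$ of $\cZ_\bc$, and call it a \emph{polynomial}.
\end{defi}

Merges and splits depend only on the types of $\lambda$ and $\mu$. By \eqref{eq:corr}, a merge acts by $p_*$, a split by $p^*$, and a polynomial by cup product. Each acts by zero on the remaining summands of $\cQ_\bc$.

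\subsection{The combinatorics of monotone sequences}

For $a,b\in\bN$, put $s_{ab}(\lambda)=\sgn(\lambda(a)-\lambda(b))\in\{-1,0,1\}$.

\begin{defi}
A sequence of partitionings is \emph{monotone} if each function $s_{ab}$ is weakly increasing or weakly decreasing along it. For $\lambda,\mu\in\Par$, define
\[
d(\lambda,\mu)=\sum_{\{a,b\}\subseteq\bN}|s_{ab}(\lambda)-s_{ab}(\mu)|,\qquad
\kappa(\lambda,\mu)=\frac{\eu\big(\fR_\lambda/(\fR_\lambda\cap\fR_\mu)\big)}{\eu\big(\fp_\lambda/(\fp_\lambda\cap\fp_\mu)\big)}.
\]
\end{defi}

We have $d(\lambda,\mu)\le d(\lambda,\nu)+d(\nu,\mu)$, with equality exactly when $(\lambda,\nu,\mu)$ is monotone. By (F1), the weight zero occurs in neither quotient, so $\kappa(\lambda,\mu)\in\cK^\times$. By \eqref{eq:stratum},
\begin{equation}\label{eq:deg}
\deg\kappa(\lambda,\mu)=2\dim\fQ_\lambda-2\dim\fZ_{\lambda,\mu}.
\end{equation}
In particular, a merge or split $z_{\lambda,\mu}$ has the same degree as $\kappa(\lambda,\mu)$.

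\begin{lem}\label{lem:monotone}
Let $(\lambda,\nu,\mu)$ be monotone.
\begin{enumerate}
\item We have $\kappa(\lambda,\mu)=\kappa(\lambda,\nu)\kappa(\nu,\mu)$.
\item We have $\sW_{\lambda,\mu}\subseteq\sW_\nu$.
\item If $(\lambda',\nu',\mu')$ is monotone, $(\lambda',\nu')\sim(\lambda,\nu)$ and $(\nu',\mu')\sim(\nu,\mu)$, then $(\lambda',\nu',\mu')\sim(\lambda,\nu,\mu)$.
\end{enumerate}
\end{lem}

\begin{proof}
a) By (F1), a weight space of weight $x_b-x_a$ contributes to $\kappa(\lambda,\mu)$ exactly when $s_{ab}(\lambda)\ge0>s_{ab}(\mu)$. If a monotone sequence of three signs starts nonnegative and ends negative, then it drops below zero in exactly one of its two steps. Otherwise it does so in neither.

b) If $w$ fixes $\lambda$ and $\mu$, then each $s_{a,wa}$ vanishes at $\lambda$ and $\mu$, and hence at $\nu$.

c) Let $X$ be the set of elements of colour $i$ in the $r$-th block of $\nu$, and define $X'$ likewise for $\nu'$. By monotonicity, no $a,b\in X$ satisfy both $\lambda(a)<\lambda(b)$ and $\mu(a)<\mu(b)$. So $X$ can be listed in such a way that $\lambda$ weakly increases and $\mu$ weakly decreases. List $X'$ in the same way, using $\lambda'$ and $\mu'$. By hypothesis, $\lambda|_X$ and $\lambda'|_{X'}$ have the same multiset of values, so they have the same sorted sequence of values. The same applies to $\mu|_X$ and $\mu'|_{X'}$. Matching the two lists, for all $i$ and $r$, gives the required element of $\sW$.
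\end{proof}

\begin{defi}
A \emph{reduced path} from $\lambda$ to $\mu$ is a monotone sequence $\lambda=\nu_0,\nu_1,\dots,\nu_k=\mu$ in which, of any two consecutive terms, one refines the other. A \emph{marking} is an index $j$ such that $\sW_{\nu_j}=\sW_{\lambda,\mu}$.
\end{defi}

To construct such paths, let $\lambda\mu$ be the partitioning whose blocks are the nonempty sets $\lambda^{-1}(r)\cap\mu^{-1}(t)$, ordered lexicographically by $(r,t)$. This is the Tits product, called the ordered intersection in \cite{Prz}. The partitionings $\lambda\mu$ and $\mu\lambda$ have the same blocks, and both have stabilizer $\sW_{\lambda,\mu}$. Choose a reduced word for the permutation of blocks taking $\lambda\mu$ to $\mu\lambda$. The associated \emph{crossing path} is
\[ \lambda,\ \lambda\mu,\ \dots,\ \mu\lambda,\ \mu, \]
where each letter of the word contributes two steps: two adjacent blocks are fused, and then separated in the opposite order.

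\begin{lem}\label{lem:crossing}
A crossing path is a reduced path, marked at $\mu\lambda$.
\end{lem}

\begin{proof}
If $a$ and $b$ lie in one block of $\lambda\mu$, then $s_{ab}$ vanishes along the whole path. Suppose they do not, and let $\epsilon=s_{ab}(\lambda\mu)$. A reduced word exchanges two given blocks at most once. So the values of $s_{ab}$ from $\lambda\mu$ to $\mu\lambda$ are either constant or of the form $\epsilon,\dots,\epsilon,0,-\epsilon,\dots,-\epsilon$. In the first case, $s_{ab}(\lambda)$ and $s_{ab}(\mu)$ lie in $\{0,\epsilon\}$ and are not both zero. In the second case the two lexicographic orders disagree, which forces $s_{ab}(\lambda)=\epsilon$ and $s_{ab}(\mu)=-\epsilon$. Either way the full sequence is monotone.
\end{proof}

\subsection{Basis and generators}

Let $\sD$ be a set of representatives of the $\sW$-orbits in $\Par\times\Par$. For each $(\lambda,\mu)\in\sD$, choose any reduced path $\nu_0,\dots,\nu_k$ from $\lambda$ to $\mu$ with a marking $j$. For $f\in\Lambda_{\lambda,\mu}=\Lambda_{\nu_j}$, put
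\[
\psi_{\lambda,\mu}(f)=z_{\nu_0,\nu_1}\cdots z_{\nu_{j-1},\nu_j}\cdot f\cdot z_{\nu_j,\nu_{j+1}}\cdots z_{\nu_{k-1},\nu_k}\in\cZ_\bc.
\]

\begin{thm}\label{thm:basis}
The linear map
\[ \Psi=\sum\psi_{\lambda,\mu}\colon\bigoplus_{(\lambda,\mu)\in\sD}\Lambda_{\lambda,\mu}\longrightarrow\cZ_\bc \]
is bijective, and $\cZ_\bc$ acts faithfully on $\cQ_\bc$.
\end{thm}

\begin{rem}
For a crossing path, $\psi_{\lambda,\mu}(f)$ is the product of a merge, the crossings of a reduced word, the polynomial $f$ and a split. If $\sD$ consists of the pairs $(\lambda,\mu)$ of \cite[Definition 3.15]{Prz}, these are precisely the elements of \cite[Definition 3.24]{Prz}. Thus Theorem \ref{thm:basis} contains \cite[Theorem 3.25]{Prz}, for every choice of reduced words. The name ``Bott--Samelson basis'' refers to a description of these products as pushforwards, which is a step in the proof given there. We neither use nor reprove that description.
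\end{rem}

\begin{cor}\label{cor:gens}
The algebra $\cZ_\bc$ is generated by polynomials and elementary merges and splits.
\end{cor}

\begin{proof}
Replace the first and last steps of each crossing path by chains of elementary steps. Along a chain of refinements each $s_{ab}$ changes at most once, so the path remains reduced. Apply Theorem \ref{thm:basis} to these paths.
\end{proof}

\section{The polynomial representation}\label{sec:pol}

We now write the action on $\cQ_\bc$ in terms of matrices, find the leading term of $\psi_{\lambda,\mu}(f)$, and deduce Theorem \ref{thm:basis}.

\subsection{Operators as matrices}

For $f\in\cQ_\bc$, let $f(\lambda)\in\cP$ be its restriction to the $\sT$-fixed point $(F_\lambda,0)$. By \eqref{eq:borel}, this identifies $\cQ_\bc$ with the ring of $\sW$-equivariant functions $\Par\to\cP$. A \emph{matrix} is a function $A\colon\Par\times\Par\to\cK$. It acts on functions $\Par\to\cK$ by $(Af)(\lambda)=\sum_\mu A(\lambda,\mu)f(\mu)$.

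\begin{lem}\label{lem:vandermonde}
A matrix which annihilates $\cQ_\bc$ is zero.
\end{lem}

\begin{proof}
The function $h(\lambda)=\sum_a\lambda(a)x_a$ is equivariant and injective. By the Vandermonde determinant, its powers span the $\cK$-vector space of all functions $\Par\to\cK$.
\end{proof}

\begin{prop}\label{pro:matrices}
A merge or split $z_{\lambda,\mu}$ acts by the matrix whose $(\lambda',\mu')$-entry is $\kappa(\lambda',\mu')$ if $(\lambda',\mu')\sim(\lambda,\mu)$, and zero otherwise. A polynomial $f\in\Lambda_\nu$ acts by the matrix with entries $wf$ at $(w\nu,w\nu)$, for $w\in\sW$, and zeros elsewhere.
\end{prop}

\begin{proof}
The claim about polynomials is clear. For a split we have $(p^*f)(\lambda)=f(\mu)$ and $\kappa(\lambda,\mu)=1$, and likewise for every conjugate pair.

For a merge, put $X=\sP_\lambda/\sP_\mu$. The map $p$ is induced from the $\sP_\lambda$-equivariant map
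\[ \sP_\lambda\times^{\sP_\mu}\fR_\mu\hookrightarrow X\times\fR_\lambda\longrightarrow\fR_\lambda. \]
The first arrow is the inclusion of a subbundle over $X$, so its pushforward multiplies by the Euler class of the quotient bundle. The pushforward along the second arrow is integration over $X$. The fixed points of $X$ are the coordinate flags of the type of $\mu$ which refine $F_\lambda$, that is, the $F_{\mu'}$ with $(\lambda,\mu')\sim(\lambda,\mu)$. At $F_{\mu'}$, the quotient bundle has fibre $\fR_\lambda/\fR_{\mu'}$ and $X$ has tangent space $\fp_\lambda/\fp_{\mu'}$. Hence \eqref{eq:AB} gives
\begin{equation}\label{eq:shuffle}
(p_*f)(\lambda)=\sum_{\mu'\in\sW_\lambda\mu}\kappa(\lambda,\mu')f(\mu').
\end{equation}
The same computation applies at every conjugate of $\lambda$.
\end{proof}

\subsection{Leading terms}

\begin{defi}
A matrix $A$ has \emph{leading term $\alpha$ at $(\lambda,\mu)$} if $A(\lambda,\mu)=\alpha$ and
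\[ A(\lambda',\mu')\neq0\quad\Longrightarrow\quad(\lambda',\mu')\sim(\lambda,\mu)\ \text{ or }\ d(\lambda',\mu')<d(\lambda,\mu). \]
\end{defi}

\begin{exa}
Let $Q$ have one vertex and $g$ loops, and let $\bc=2$. The product along the crossing path $[1][2],\ [1,2],\ [2][1]$ sends $f(x_1,x_2)$ to
\[ (x_2-x_1)^{g-1}f(x_1,x_2)+(x_1-x_2)^{g-1}f(x_2,x_1). \]
The two coefficients are matrix entries at distances $0$ and $2$. The second is the leading term.
\end{exa}

\begin{lem}\label{lem:leading}
Let $(\lambda,\nu,\mu)$ be monotone. If $A$ has leading term $\alpha$ at $(\lambda,\nu)$ and $B$ has leading term $\beta$ at $(\nu,\mu)$, then $AB$ has leading term $\alpha\beta$ at $(\lambda,\mu)$.
\end{lem}

\begin{proof}
If $A(\lambda',\nu')B(\nu',\mu')\neq0$, then
\[ d(\lambda',\mu')\le d(\lambda',\nu')+d(\nu',\mu')\le d(\lambda,\nu)+d(\nu,\mu)=d(\lambda,\mu). \]
Suppose that both inequalities are equalities. The first then says that $(\lambda',\nu',\mu')$ is monotone. The second gives $(\lambda',\nu')\sim(\lambda,\nu)$ and $(\nu',\mu')\sim(\nu,\mu)$. By Lemma \ref{lem:monotone}.c), we have $(\lambda',\nu',\mu')=w(\lambda,\nu,\mu)$ for some $w\in\sW$, and so $(\lambda',\mu')\sim(\lambda,\mu)$. If moreover $(\lambda',\mu')=(\lambda,\mu)$, then $\nu'=\nu$ by Lemma \ref{lem:monotone}.b). Thus $(AB)(\lambda,\mu)=\alpha\beta$.
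\end{proof}

\subsection{Proof of the basis theorem}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
Let $M$ be the source of $\Psi$. We first show that the composite
\begin{equation}\label{eq:composite}
M\xrightarrow{\ \Psi\ }\cZ_\bc\longrightarrow\End(\cQ_\bc)
\end{equation}
is injective. Multiply the matrices of Proposition \ref{pro:matrices} one at a time along the chosen path, treating the polynomial as a step from $\nu_j$ to itself. By Lemmas \ref{lem:leading} and \ref{lem:monotone}.a), $\psi_{\lambda,\mu}(f)$ acts by a matrix with leading term $\kappa(\lambda,\mu)f$ at $(\lambda,\mu)$. Given a nonzero element $m=(f_{\lambda,\mu})$ of $M$, choose $(\lambda,\mu)\in\sD$ with $f_{\lambda,\mu}\ne0$ and $d(\lambda,\mu)$ maximal. No other component of $m$ contributes to the $(\lambda,\mu)$-entry of the matrix of $\Psi(m)$. This entry is therefore $\kappa(\lambda,\mu)f_{\lambda,\mu}\neq0$, and $\Psi(m)$ acts nontrivially by Lemma \ref{lem:vandermonde}.

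Next we count dimensions. Grade $M$ by placing a homogeneous $f\in\Lambda_{\lambda,\mu}$ in degree $\deg f+\deg\kappa(\lambda,\mu)$. Each graded piece $M^r$ is finite-dimensional, and $\Psi$ preserves degrees by \eqref{eq:deg} and Lemma \ref{lem:monotone}.a). By (F2), the varieties $\fZ_{\lambda,\mu}$ with $(\lambda,\mu)\in\sD$ cover $\fZ$. Ordering the orbits in $\fF\times\fF$ by dimension filters $\fZ$ by closed subvarieties with these strata as differences. For $Y$ closed in $X$, the sequence $H^\sG_j(Y)\to H^\sG_j(X)\to H^\sG_j(X\setminus Y)$ is exact. Therefore
\[
\dim\cZ_\bc^r\ \le\sum_{(\lambda,\mu)\in\sD}\dim H^\sG_{2\dim\fQ_\lambda-r}(\fZ_{\lambda,\mu})
\ =\sum_{(\lambda,\mu)\in\sD}\dim H_\sG^{\,r-\deg\kappa(\lambda,\mu)}(\fZ_{\lambda,\mu})\ =\ \dim M^r.
\]
The first equality is Poincar\'e duality together with \eqref{eq:deg}, and the second is \eqref{eq:borel}.

The injective map $\Psi$ is thus bijective. Since \eqref{eq:composite} is injective, so is $\cZ_\bc\to\End(\cQ_\bc)$.
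\end{proof}

\section{Mixed quiver Schur algebras}

This section carries the proof over to quivers with an involution. It is not needed for Theorems \ref{thmA} and \ref{thmB}.

\subsection{Involutions and isotropic flags}

Let $\theta$ be a contravariant involution of $Q$ with a duality structure $(\sigma,\varsigma)$, as in \cite{You} and \cite[\S5.1]{Prz}; thus $\sigma$ and $\varsigma$ attach signs to the vertices and the arrows. Assume that $\bc$ is $\theta$-invariant, and that $\bc(i)$ is even when $\theta i=i$ and $\sigma(i)=-1$. Give $\bV$ a nondegenerate bilinear form which pairs $\bV(i)$ with $\bV(\theta i)$ and is $\sigma(i)$-symmetric on their sum. Let $\tw\fR\subseteq\fR$ be defined by the equations $\langle\rho_eu,v\rangle=\varsigma(e)\langle u,\rho_{\theta e}v\rangle$ for $e\in Q_1$. It is a module over the group $\tw\sG$ of graded isometries, in which we replace each odd orthogonal factor by its special orthogonal subgroup. This group may be disconnected.

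Choose the basis so that $\langle v_a,v_b\rangle\ne0$ exactly when $b=\theta a$, for an involution $\theta$ of $\bN$ with at most one fixed point of each colour. The diagonal matrices in $\tw\sG$ form a maximal torus $\tw\sT$, and the only linear relations among its weights are $x_{\theta a}=-x_a$. The Weyl group $\tw\sW=N_{\tw\sG}(\tw\sT)/\tw\sT$ is the centralizer of $\theta$ in $\sW$.

\begin{defi}
A partitioning $\lambda$ with $n$ blocks is \emph{isotropic} if $\lambda(\theta a)=n+1-\lambda(a)$ for all $a$. We list its blocks as
\[ B_1,\dots,B_m,\ B_\infty,\ \theta B_m,\dots,\theta B_1, \]
where $B_\infty$ is empty if $n$ is even, and we write its type as $(\bd_1,\dots,\bd_m,\bd_\infty)$. For $k<m$, the $k$-th \emph{elementary} fusion joins $B_k$ to $B_{k+1}$ and $\theta B_{k+1}$ to $\theta B_k$. The $m$-th joins $B_m$, $B_\infty$ and $\theta B_m$.
\end{defi}

Every refinement between isotropic partitionings is a chain of elementary ones. If $\lambda$ and $\mu$ are isotropic, then so are $\lambda\mu$ and $\mu\lambda$, because $\theta$ reverses both lexicographic orders. They differ by a signed permutation of the blocks. A reduced word for it in $\mathbb Z_2\wr\mathsf{Sym}_m$ defines a \emph{crossing path}: the $k$-th generator performs the $k$-th elementary fusion and then separates the fused blocks in reverse order.

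By adjoining orthogonal complements, we identify isotropic flags with the flags in $\fF$ which are stable under $\perp$. They form a projective variety $\tw\fF$, and by Witt's theorem those of a given type form one $\tw\sG$-orbit. The definitions of \S\S\ref{sec:prelim}--\ref{sec:schur}, applied to $\tw\sG$, $\tw\fR$ and $\tw\fF$, give the \emph{mixed quiver Schur algebra} $\tw\cZ_\bc$, its polynomial representation $\tw\cQ_\bc$, and its merges, splits and polynomials.

\subsection{Basis and generators}

\begin{thm}\label{thm:mixed}
Lemma \ref{lem:crossing}, Theorem \ref{thm:basis}, Corollary \ref{cor:gens} and Proposition \ref{pro:matrices} hold for $\tw\cZ_\bc$, with isotropic partitionings and $\tw\sW$ in place of $\Par$ and $\sW$.
\end{thm}

\begin{proof}
We keep the same functions $s_{ab}$ and $d$. Connectedness of $\sG$ was never used. Five points need to be checked, and the rest of the argument is unchanged.

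\emph{Fact \textnormal{(F1)}.} The cocharacter $v_a\mapsto t^{\,n+1-2\lambda(a)}v_a$ takes values in $\tw\sT$, and its pairing with $x_b-x_a$ is $2(\lambda(a)-\lambda(b))$. The subspaces of $\tw\fR$ and $\operatorname{Lie}\tw\sG$ preserving $F_\lambda$ are the sums of the weight spaces on which this pairing is nonnegative.

\emph{Fixed points and \textnormal{(F2)}.} The weights $x_a$ of a given colour are distinct. So the fixed points in $\tw\fF$ are coordinate flags, namely the $F_\lambda$ with $\lambda$ isotropic. Each component of $\tw\fF$ is a flag variety of the identity component of $\tw\sG$. By the Bruhat decomposition, every orbit in $\tw\fF\times\tw\fF$ contains a fixed point.

\emph{Lemma \ref{lem:monotone}.c).} The lemma gives conjugacy under $\sW$, and we must improve this to $\tw\sW$. Cut $\bN$ into the level sets $X$ of the colour, $\lambda$, $\nu$ and $\mu$ taken together, and let $X'$ be the corresponding level sets for the primed triple. Then $|X|=|X'|$, and $\theta$ permutes both families in the same way. For each pair $X\ne\theta X$, choose any bijection $X\to X'$ and transport it to $\theta X$. If $X=\theta X$, then $\theta$ has at most one fixed point in each of $X$ and $X'$, so there is a $\theta$-equivariant bijection $X\to X'$. Together these bijections form an element of $\tw\sW$.

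\emph{Lemma \ref{lem:crossing}.} We need to know that two given blocks are exchanged at most once. Give $B_k$, $\theta B_k$ and $B_\infty$ the positions $y_k$, $-y_k$ and $0$ on the real line. The isotropic orderings of the blocks are then the chambers of the reflection arrangement $y_k=\pm y_l$, $y_k=0$. Two blocks are exchanged precisely when we cross the hyperplane on which their positions agree, and a reduced word crosses no hyperplane twice \cite[\S\S1.6--1.7]{Hum}.

\emph{Lemma \ref{lem:vandermonde}.} The element $h(\lambda)$ determines $\lambda(a)-\lambda(\theta a)=2\lambda(a)-n-1$ for every $a$. Hence it determines $\lambda$.
\end{proof}

With crossing paths, Theorem \ref{thm:mixed} gives the bases of \cite[Theorem 5.21]{Prz}.

\section{Connection to cohomological Hall algebras}\label{sec:coha}

We now let $\bc$ vary and translate the preceding results into the language of Hall algebras.

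\subsection{The CoHA and quiver Schur algebras}

Put $\cH_\bc=H^\bullet_{\sG_\bc}(\fR_\bc)$, $\cH=\bigoplus_\bc\cH_\bc$ and $\cH_+=\bigoplus_{\bc\ne0}\cH_\bc$. Let $\lambda$ have type $(\bd_1,\dots,\bd_n)$. Passing to the subquotients of $F_\lambda$ gives compatible homotopy equivalences $\sP_\lambda\to\prod_r\sG_{\bd_r}$ and $\fR_\lambda\to\prod_r\fR_{\bd_r}$. With the K\"unneth formula, they yield
\begin{equation}\label{eq:tensor}
\cH_{\bd_1}\otimes\dots\otimes\cH_{\bd_n}\cong H^\bullet_{\sP_\lambda}(\fR_\lambda)\cong H^\bullet_\sG(\fQ_\lambda).
\end{equation}

\begin{defi}
For $\mu\succcurlyeq\lambda$, the \emph{multiplication operator} $\mathsf m^\lambda_\mu$ is the pushforward, and the \emph{comultiplication operator} $\mathsf{com}^\mu_\lambda$ is the pullback, along the map of homotopy quotients
\begin{equation}\label{eq:hall}
(\fR_\mu)_{\sP_\mu}\longrightarrow(\fR_\lambda)_{\sP_\mu}\longrightarrow(\fR_\lambda)_{\sP_\lambda}.
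\end{equation}
Using \eqref{eq:tensor} and extending by zero, we regard them as operators on the tensor algebra $T(\cH_+)$.
\end{defi}

When $\mu$ has two blocks and $\lambda$ has one, these are by definition the components of the product $\mathsf m$ and the coproduct $\mathsf{com}$ of the CoHA \cite{KS}. For any elementary refinement, the quotients $\fR_\lambda/\fR_\mu$, $\fp_\lambda/\fp_\mu$ and $\sW_\lambda/\sW_\mu$ involve only the block being subdivided. By \eqref{eq:shuffle}, $\mathsf m^\lambda_\mu$ is then a component of $\id\otimes\mathsf m\otimes\id$. Similarly $\mathsf{com}^\mu_\lambda$, which is the inclusion $\Lambda_\lambda\subseteq\Lambda_\mu$, is a component of $\id\otimes\mathsf{com}\otimes\id$.

\begin{thm}\label{thm:coha}
The isomorphisms \eqref{eq:tensor} identify $\bigoplus_\bc\cQ_\bc$ with $T(\cH_+)$. The resulting algebra homomorphism $\cZ\to\End(T(\cH_+))$ is injective, and satisfies
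\[ z_{\lambda,\mu}\mapsto\mathsf m^\lambda_\mu,\qquad z_{\mu,\lambda}\mapsto\mathsf{com}^\mu_\lambda,\qquad f\mapsto f\cup(-) \]
for $\mu\succcurlyeq\lambda$ and $f\in\Lambda_\lambda$. Its image is generated by the cup products and the operators $\mathsf m^\lambda_\mu$, $\mathsf{com}^\mu_\lambda$ of elementary refinements.
\end{thm}

\begin{proof}
Summing \eqref{eq:tensor} over all types gives the first claim; the empty type accounts for $\cQ_0=\C$. Since $(\fQ_\lambda)_\sG=(\fR_\lambda)_{\sP_\lambda}$, the composite \eqref{eq:hall} is the homotopy quotient of $p\colon\fQ_\mu\to\fQ_\lambda$. The formulas now follow from \eqref{eq:corr}. Injectivity follows from Theorem \ref{thm:basis}, and the description of the image from Corollary \ref{cor:gens}.
\end{proof}

\begin{rem}
The isomorphism between $\cZ_\bc$ and the modified quiver Schur algebra of Miemietz and Stroppel \cite{MS} is obtained in \cite[Theorem 4.10]{Prz} by matching operators with the definition of that algebra. Its inputs are generation, faithfulness and the formulas of Proposition \ref{pro:matrices}, all of which have been proved above.
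\end{rem}

\subsection{Hall modules and mixed quiver Schur algebras}

The cohomological Hall module is $\tw\cM=\bigoplus_\bc\tw\cM_\bc$, where $\tw\cM_\bc=H^\bullet_{\tw\sG_\bc}(\tw\fR_\bc)$. For an isotropic $\lambda$ of type $(\bd_1,\dots,\bd_m,\bd_\infty)$, passing to subquotients gives
\begin{equation}\label{eq:tensortheta}
\cH_{\bd_1}\otimes\dots\otimes\cH_{\bd_m}\otimes\tw\cM_{\bd_\infty}\cong H^\bullet_{\tw\sP_\lambda}(\tw\fR_\lambda)\cong H^\bullet_{\tw\sG}(\tw\fQ_\lambda).
\end{equation}
Define $\tw\mathsf m^\lambda_\mu$ and $\tw\mathsf{com}^\mu_\lambda$ by the isotropic version of \eqref{eq:hall}. When $\mu$ has type $(\bd_1,\bd_\infty)$ and $\lambda$ has one block, they are by definition the components of the action \cite{You} and the coaction of $\cH$ on $\tw\cM$. As before, an elementary operator involves only the tensor factor being subdivided. It is a product or coproduct if that factor lies in $\cH$, and an action or coaction if it lies in $\tw\cM$.

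\begin{thm}\label{thm:cohm}
The isomorphisms \eqref{eq:tensortheta} give an injective algebra homomorphism
\[ \tw\cZ\hookrightarrow\End(T(\cH_+)\otimes\tw\cM) \]
which takes merges to the operators $\tw\mathsf m^\lambda_\mu$, splits to the operators $\tw\mathsf{com}^\mu_\lambda$, and polynomials to cup products. Its image is generated by the cup products and the elementary operators.
\end{thm}

\begin{proof}
Repeat the proof of Theorem \ref{thm:coha}, using Theorem \ref{thm:mixed} for injectivity and generation.
\end{proof}

\end{document}
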